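\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\m}{{\mathfrak m}}

\begin{document}

\title[Universality of complements of discriminants]{Universality of complements of discriminants of real function singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{discriminant, singularity, smoothing, rigid isotopy, universality}
\subjclass{Primary: 14P25. Secondary: 14B07, 58K60}

\begin{abstract}
Every finite connected simplicial complex is homotopy equivalent to a component of the complement of the discriminant of a real function singularity in two variables. The singularity can be any germ whose principal part lies in a certain open set of binary forms. The same universality holds for spaces of non-singular real affine plane curves with a fixed leading form.
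\end{abstract}

\maketitle

\section{Introduction}

Let $f:(\R^n,0)\to(\R,0)$ be an analytic germ with a critical point of finite Milnor number, and let $\{f_\lambda\}$, $\lambda\in\R^l$, be a versal deformation of $f$, see \cite{AVGZ}. Its {\em discriminant} $\Sigma\subset\R^l$ consists of those $\lambda$ for which the hypersurface $f_\lambda=0$ has a real singular point near the origin. We call the connected components of the complement of $\Sigma$ in a small ball around $0\in\R^l$ the {\em local components} of $f$. Their number and homotopy types depend only on $f$. They are the regions into which a wavefront cuts the space near a singular point, see \cite{ABG}, and they are the local analogs of the rigid isotopy classes of Hilbert's sixteenth problem.

E.~Looijenga \cite{Loo} proved that all local components of {\em simple} singularities are contractible. V.A.~Vassiliev listed these components in \cite{Vsim}. In \cite{Vpar} he gave conjectural lists for {\em parabolic} singularities, using a combinatorial invariant called the {\em virtual component}, and he completed this classification in \cite{Vpar2}. He also found components with non-trivial one-dimensional homology for the classes $X_9^\pm$, $P_8^1$ and $X_{10}^1$, see \cite{Vpar2}, \cite{Vx10}. These are the closest earlier results known to me on the question of which homotopy types the local components can have.

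Since discriminants are semialgebraic, every local component has the homotopy type of a finite complex. We show that there is no other restriction, even for functions of two variables.

\begin{theorem}\label{main}
Let $K_1,\dots,K_r$ be finite connected simplicial complexes. There are a number $d$ and a non-empty open set $\mathcal O$ of real binary forms of degree $d$ without multiple factors, such that every analytic germ
$$f(x,y)=f_d(x,y)+(\mbox{terms of higher order}),\qquad f_d\in\mathcal O,$$
has distinct local components $U_1,\dots,U_r$ homotopy equivalent to $K_1,\dots,K_r$ respectively.
\end{theorem}

In particular, local components need not be aspherical, their homology can have arbitrary torsion, and every finitely presented group is the fundamental group of one of them. The number of variables cannot be reduced, because all isolated singularities of corank at most one are simple.

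In all the cases considered in \cite{Vpar}, different local components with the same virtual component are related by a symmetry of the singularity. In general they can have entirely unrelated topology.

\begin{theorem}\label{virt}
The components $U_1,\dots,U_r$ in Theorem \ref{main} can be chosen so that all of them have the same topological type invariant and the same virtual component in the sense of \cite{Vpar}.
\end{theorem}

The construction also gives a global statement.

\begin{theorem}\label{aff}
The set $\mathcal O$ can be chosen so that for every $f_d\in\mathcal O$ the space of real polynomials with leading form $f_d$ that define non-singular plane curves has distinct components homotopy equivalent to $K_1,\dots,K_r$.
\end{theorem}

Here non-singularity can be understood either in $\R^2$ or in $\C^2$.
\medskip

Universality theorems are known for point configurations \cite{Mn}, linkages \cite{KM} and families of singular plane curves \cite{Vak}. From these works we take the idea of encoding arithmetic by incidences. A non-singular curve, however, has no incidences. If we smooth a reducible curve, then the resulting component usually extends far from this curve, where we know nothing about it. The main task is to prevent this.

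We construct a union of a circle and many lines, with only nodes and triple points, whose motions compute given quadratic forms. To first order, the smoothings of almost all its singular points are tied by a linear relation with non-zero coefficients, as long as the leading form is fixed. We smooth each of these points in the direction given by the sign of its coefficient. For the original leading form these smoothings are incompatible. After a slight change of the form they become compatible, but the relation forces all of them to stay small. So an entire component is confined, up to translations and dilations, to a small neighborhood of our curve, and there it can be calculated. This use of signs is the one by which a stress makes a tensegrity framework rigid, see \cite{RW}. Linear relations of a similar nature were used by S.Yu.~Orevkov \cite{Or} to prohibit complex orientations of plane curves.

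Section \ref{prelim} contains preliminary facts. The curve is constructed in \S\ref{constr}, the relation is found in \S\ref{infin}, and the theorems are proved in \S\ref{proofs}.

\section{Dilations, local models and inequalities}\label{prelim}

\subsection{Dilations}\label{dil}
Let $P_k$ be the space of real polynomials in $x,y$ of degree at most $k$. Fix a form $f_0$ of degree $d\ge3$ without multiple factors. Put $L=P_{d-1}$, and let $E$ be the span of all monomials of degrees from $d$ to $d^2$. Let $L_0\subset L$ be the sum of $P_{d-2}$ and a complement of $\langle\partial_xf_0,\partial_yf_0\rangle$ in the space of forms of degree $d-1$.

For $s>0$ define the {\em dilation} $(s*F)(z)=s^dF(z/s)$, where $z=(x,y)$. Let $S$ be the unit sphere in $L_0$ for the norm in which the monomials are orthonormal. Every non-zero element of $L_0$ has a unique expression $s*\sigma$ with $\sigma\in S$.

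Choose $c>0$ and $R$ such that $|\nabla f_0|\ge3c|z|^{d-1}$ on $\C^2$, and $|\nabla\sigma|\le c|z|^{d-1}$ for all $\sigma\in S$ and $|z|\ge R$. Let $\Sigma'\subset S\times E$ be the set of pairs $(\sigma,\eta)$ such that the curve $f_0+\sigma+\eta=0$ has a real singular point in the disc $|z|\le R$.

\begin{lemma}\label{blow}
Let $f_d$ be a form of degree $d$ sufficiently close to $f_0$.

1. For any germ $f$ with principal part $f_d$, the union of the local components of $f$ is homotopy equivalent to
$$\{(\sigma,\zeta)\in S\times Z:\ (\sigma,\eta(\zeta))\notin\Sigma'\},$$
where $Z$ is contractible and $\eta:Z\to E$ is a continuous map whose image can be taken arbitrarily close to $f_d-f_0$.

2. The space of polynomials in $f_d+L$ whose zero sets have no real singular points is homeomorphic to $\R^3\times\{\sigma\in S:(\sigma,f_d-f_0)\notin\Sigma'\}$.
\end{lemma}

\noindent
{\it Proof.} The Milnor number of $f$ is $\mu=(d-1)^2$. The germ $f$ is $(\mu+1)$-determined, and its gradient ideal contains all monomials of degree $\ge\mu$, see \cite{AVGZ}. So we can assume that $f\in E$, and then $f+L_0+E$ is a versal deformation. Consider the neighborhoods
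$$N_\varepsilon=\{f+s*\sigma+e:\ 0\le s<\varepsilon,\ \sigma\in S,\ e\in E,\ |e|<\varepsilon\}$$
of $f$ in it, where $0*\sigma=0$. By semialgebraic triviality \cite[\S9.3]{BCR}, the inclusions of the sets $N_\varepsilon\setminus\Sigma$ into one another are homotopy equivalences for small $\varepsilon$. The same is true for balls, so the two systems of neighborhoods give the same homotopy type.

The points with $s=0$ belong to $\Sigma$. For $s>0$ we have
\begin{equation}\label{resc}
f+s*\sigma+e=s*(f_0+\sigma+\eta),\qquad \eta=s^{-1}*(f-f_0+e),
\end{equation}
and $\eta$ tends uniformly to $f_d-f_0$ as $\varepsilon\to0$. In a small fixed neighborhood of $z=0$ we have $|\nabla(f-f_0+e)|\le c|z|^{d-1}$. Hence all critical points of the function (\ref{resc}) in this neighborhood satisfy $|z|<Rs$, and this function lies in $\Sigma$ if and only if $(\sigma,\eta)\in\Sigma'$. Statement 1 follows, with $Z=\{(s,e):0<s<\varepsilon,\ |e|<\varepsilon\}$.

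Every polynomial in $f_d+L$ has exactly one translate in $f_d+L_0$, and all complex critical points of $f_d+\sigma$ satisfy $|z|<R$. This gives statement 2. \hfill $\Box$

\subsection{Nodes and triple points}\label{models}
The miniversal deformation of a node with real branches is $XY+a$. Its two local components are $C^\pm=\{\pm a>0\}$.

For a triple point with three real transversal branches (class $D_4^-$) we use the miniversal deformation
\begin{equation}\label{d4}
G=X^2Y-Y^3-aY^2-b_1Y-b_2+2b_3X .
\end{equation}
We need two of its components, which are very narrow. The next lemma is an explicit case of Looijenga's description \cite{Loo}. For $\gamma\in\R^3$ put
$$\beta(a,\gamma)=(a^2\gamma_1,\ a^3\gamma_2,\ a^2\gamma_3).$$

\begin{lemma}\label{horn}
There is a bounded contractible set $\Delta\subset\R^3$ such that both sets
$$C^\pm=\{(a,b):\ \pm a>0,\ b=\beta(a,\gamma)\mbox{ for some }\gamma\in\Delta\}$$
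are components of the complement of the discriminant of $(\ref{d4})$. The corresponding curves $G=0$ are non-singular in $\C^2$.
\end{lemma}

\noindent
{\it Proof.} We have $YG=(XY+b_3)^2-P(Y)$, where
$$P(Y)=Y^4+aY^3+b_1Y^2+b_2Y+b_3^2.$$
A point with $Y\ne0$ is a singular point of the curve if and only if $Y$ is a multiple root of $P$ and $XY=-b_3$. A point with $Y=0$ is singular if and only if $b_2=b_3=0$ and $X^2=b_1$; in this case $0$ is a multiple root of $P$.

Map the chamber $z_1\ge z_2\ge z_3\ge|z_4|$ in $\R^4$ to the parameter space by the conditions $P=\prod(Y+z_i^2)$ and $b_3=z_1z_2z_3z_4$. This map is injective and proper. It sends interior points to non-singular curves, and boundary points to curves with real singular points. By invariance of domain the image of the interior is open, so it is a component. By homogeneity it has the form $C^+$, where $\Delta$ is the image of the section of the open chamber by the sphere $a=\sum z_i^2=1$. The involution $G(X,Y)\mapsto-G(-X,-Y)$ takes $C^+$ to $C^-$. \hfill $\Box$

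\begin{definition}\rm
A polynomial $g=Q\,\ell_1\cdots\ell_{d-2}$ is {\em admissible} if $Q=0$ is a circle, the lines $\ell_i=0$ are pairwise non-parallel and cross this circle at two real points each, and no point belongs to more than three of these curves.
\end{definition}

We use the same letter for a line and for its equation. The leading form of an admissible $g$ has no multiple factors. All singular points of the curve $g=0$ are real and are of the two types above.

Let $p$ be one of these points. By versality, there are analytic functions $a_p$ and $b_p$ on a neighborhood of $g$ in $P_{d^2}$, vanishing at $g$, such that every $F$ in this neighborhood is equivalent near $p$ to the model with parameters $a_p(F)$, $b_p(F)$. Here $b_p$ takes values in $\R^3$ for a triple point and is absent for a node. These parameters vanish if the curve $F=0$ has near $p$ a singular point of the same multiplicity as $p$.

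We write $da_p$, $db_p$ for the differentials at $g$. They send a polynomial $h$ to the coordinates of its class in the local algebra of $g$ at $p$. Thus $da_p(h)=h(p)$ for a node. Let $p$ be a triple point with maximal ideal $\m_p$. Then $db_p(h)=0$ if and only if $h\in\m_p^2$. For such $h$, we have $da_p(h)=0$ if and only if $h\equiv\partial_vg \pmod{\m_p^3}$ for a constant vector $v$.

Suppose that the circle and the lines move analytically with a parameter $t$, giving a family $g_t$ with $g_0=g$. Let $\ell$ be a line through a triple point $p$. The {\em defect} $\delta(t)$ at $p$ is the value of $\ell_t$ at the intersection point, close to $p$, of the two other curves.

\begin{lemma}\label{defect}
The number $\kappa=da_p(g/\ell)$ is not zero, and
$$(a_p,b_p)(g_t)=(\kappa\,\delta(t),\,0)+O(|t|\,|\delta(t)|).$$
\end{lemma}

\noindent
{\it Proof.} The quadratic part of $g/\ell$ at $p$ is non-zero and vanishes on two of the three tangent lines. The quadratic part of $\partial_vg$ vanishes on a tangent line only if $v$ is parallel to it. Hence $\kappa\ne0$. The polynomial $g_t-\delta(t)\,g_t/\ell_t$ has a triple point near $p$, so $a_p$ and $b_p$ vanish on it. Now apply Taylor's formula. \hfill $\Box$

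\subsection{Systems of inequalities}
A finite system of smooth functions $\psi_i$ on a Euclidean space is {\em regular} if the set where all $\psi_i\ge0$ is compact, and at each point of this set there is a vector along which all $\psi_i$ vanishing there have positive derivatives. We write $\{\psi>0\}$ for the set where all $\psi_i>0$, and similarly for other inequalities.

\begin{lemma}\label{stab}
Let $\psi$ be a regular system, and let $B$ be a closed ball containing $\{\psi\ge0\}$ in its interior. Let $\psi^\zeta$, $\zeta\in Z$, be a continuous family of systems on $B$, all sufficiently $C^1$-close to $\psi$. Then the sets $\{\psi^\zeta>0\}$ lie in a common compact subset of the interior of $B$, and their union in $B\times Z$ is fiber homotopy equivalent over $Z$ to $\{\psi>0\}\times Z$.
\end{lemma}

\noindent
{\it Proof.} A partition of unity gives a vector field $\xi$ supported in the interior of $B$ such that $\xi\psi_i>1$ at all points of $\{\psi\ge0\}$ where $\psi_i=0$. By compactness, there is $\alpha>0$ such that the subset $\{\psi\ge-\alpha\}$ of $B$ avoids $\partial B$, and $\xi\psi_i>1$ at all its points where $\psi_i\le2\alpha$.

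Assume that $|\psi_i^\zeta-\psi_i|<\alpha$ and $|\xi\psi_i^\zeta-\xi\psi_i|<1$. Then the sets $\{\psi^\zeta>0\}$ and $\{\psi>0\}$ contain $\{\psi\ge2\alpha\}$, are contained in $\{\psi\ge-\alpha\}$, and are preserved by the forward flow of $\xi$. The flow for time $3\alpha$ maps all of them into $\{\psi\ge2\alpha\}$. So it defines homotopy inverse maps in both directions. \hfill $\Box$

\begin{lemma}\label{quad}
For any finite simplicial complex $K$ there is a regular system of functions $q_j+c_j$, $j=1,\dots,k$, on some $\R^m$ such that the set
$$\Omega=\{\tau\in\R^m:\ q_j(\tau)+c_j>0\mbox{ for all }j\}$$
is homotopy equivalent to $K\sqcup K$. Here the $c_j$ are constants and the $q_j$ are non-zero quadratic forms with even integer coefficients.
\end{lemma}

\noindent
{\it Proof.} After a barycentric subdivision, any set of pairwise adjacent vertices of $K$ spans a simplex. Number the vertices by $1,\dots,m$, and let $q$ be the sum of the products $\tau_i\tau_j$ over all non-adjacent pairs $i<j$. Then $K$ is the zero set of $q\ge0$ on the standard simplex. Put $\nu=\tau_1+\dots+\tau_m$ and take the functions
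$$2\nu\tau_1,\ \dots,\ 2\nu\tau_m,\quad 2\nu^2-2,\quad 8-2\nu^2,\quad 2\nu^2-2Nq,$$
where $N$ is a large integer. The set $\Omega$ consists of the points $\nu u$ such that $1<|\nu|<2$, the point $u$ lies in the open simplex, and $q(u)<1/N$.

For large $N$ the number $1/N$ is not a critical value of $q$ on any face. At a point with $q(u)=1/N$ we can thus decrease $q$ along the face, and add a small vector pointing into the simplex. The coordinate $\nu$ can be varied independently. This proves regularity.

For large $N$ the subset $\{q<1/N\}$ of the closed simplex deformation retracts onto $K$, see \cite{Du}. It is a topological manifold with boundary, so it is homotopy equivalent to its interior. \hfill $\Box$

\section{A curve that computes quadratic forms}\label{constr}

For an admissible polynomial $g$ of degree $d$, put
$$H=\{h\in L:\ db_p(h)=0\mbox{ for all triple points }p\}.$$
Translations and dilations give the {\em trivial} deformations of $g$, spanned by $\partial_xg$, $\partial_yg$ and $d\cdot g-x\partial_xg-y\partial_yg$. They lie in $L$, and all $da_p$ and $db_p$ vanish on them.

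\begin{proposition}\label{curve}
Let $q_1,\dots,q_k$ be non-zero quadratic forms on $\R^m$ with even integer coefficients. There are an admissible polynomial $g$ with marked triple points $p_1,\dots,p_k$, and an analytic family $g_t$, $t\in(\R^m,0)$, obtained from $g_0=g$ by parallel displacements of its lines, with the following properties.

1. The defects at all unmarked triple points are identically zero. The defect at $p_j$ is a non-zero constant multiple of $q_j(t)+O(|t|^3)$.

2. The components of all $db_p$ are linearly independent on $L$. These components together with all $da_p$ are linearly independent on $P_d$.

3. The space $H_0\subset H$ on which $da_p=0$ for all unmarked singular points $p$ has a basis consisting of the three trivial deformations and the $m$ derivatives $\partial g_t/\partial t_i$ at $t=0$.

4. There is a relation $\sum r_p\,da_p=0$ on $H$, where the sum is taken over all unmarked singular points and all coefficients $r_p$ are non-zero.
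\end{proposition}

In this section we construct $g_t$ and prove statement 1. The circle will be $Q=x^2+y^2-1$.

\subsection{Gates}
Consider three chords of the circle, depending on small parameters $u$, $v$ and $w$ respectively:
\begin{align*}
\sqrt5\,x+\sqrt3\,y&=2(\cos u+\sin u),\\
\sqrt5\,x-\sqrt3\,y&=2(\cos v+\sin v),\\
\sqrt5\,x&=2\cos w+\sin w .
\end{align*}
Their distances from the center are $\cos(\pi/4-u)$, $\cos(\pi/4-v)$ and $\cos(\arctan\frac12-w)$. So the two endpoints of the first chord move along the circle through the angles $u$ and $-u$, and similarly for the other chords. For $u=v=w=0$ all three pass through the interior point $(2/\sqrt5,0)$. A {\em gate} is any rotated copy of this triple of chords, and their common point is its {\em center}.

The three chords are concurrent if and only if
\begin{equation}\label{gate}
\cos u+\sin u+\cos v+\sin v-2\cos w-\sin w=0 .
\end{equation}
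The left side is the defect, up to a constant factor. Equation (\ref{gate}) defines an analytic germ $w=\Gamma(u,v)$, and
$$\Gamma(u,v)=u+v+O(u^2+v^2),\qquad \Gamma(u,-u)=-u^2+O(u^3).$$

We form a finite list of analytic germs on $(\R^m,0)$, called {\em variables}. It begins with $t_1,\dots,t_m$. Each further variable is $\Gamma(\pm u,\pm v)$ for some earlier variables $u$ and $v$, which may coincide. First we obtain all $-t_i^2$ and $-(t_i+t_j)^2$ up to $O(|t|^3)$. Each $q_j$ is an integer combination of these squares. So we can continue the list until it contains variables
$$u_j=q_j(t)+O(|t|^3),\qquad j=1,\dots,k.$$

For each step $w=\Gamma(\pm u,\pm v)$ take {\em two} gates, called {\em twins}, and label the chords of each by $\pm u$, $\pm v$, $w$. For each $j$ take one more gate and label all its chords by $u_j$. The center of this last gate is the marked point $p_j$.

Let every chord move as its label prescribes. Then the chords of each twin gate remain concurrent. By (\ref{gate}), the defect at $p_j$ is proportional to $\sin u_j$.

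\subsection{Polygons}
For each variable $u$, list all chords labeled by $u$ or $-u$. Write down their endpoints chord by chord, first the one moving through the angle $u$ and then the one moving through $-u$. After each such pair insert two new {\em free points} of the circle, again moving through $u$ and $-u$. Join the points of this list cyclically by lines.

We obtain an inscribed polygon with an even number of vertices, and our chords are among its sides. The two ends of any side move in opposite directions with equal speeds, so the side keeps its direction.

The rotation angles of all gates and the positions of all free points are independent parameters. Choose two different polygons, and in each of them a side joining two free points. Call these sides $F_1$ and $F_2$.

\begin{lemma}\label{gen}
The parameters can be chosen so that at $t=0$ all vertices are distinct, no two sides are parallel, the lines of three sides are concurrent only if they form a gate, and $F_1$ meets $F_2$ inside the circle.
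\end{lemma}

\noindent
{\it Proof.} The last requirement defines a non-empty open set of parameters. Each forbidden coincidence is an analytic condition, so it suffices to show that none of them holds identically. This is clear for the coincidence of vertices. Assume now that the vertices are distinct; then exactly two sides pass through each of them.

Consider three sides, one of which has a free endpoint $A$. If another of them also ends at $A$, then they are not concurrent. Otherwise a motion of $A$ turns this side about its second endpoint and fixes the two other sides. These two do not both contain that endpoint, so the motion destroys concurrency.

The sides without free endpoints are chords of gates. If three such chords do not form a gate, then one of them belongs to a gate containing neither of the others. A rotation of this gate destroys concurrency, since its chords are not diameters. The same motions show that no two sides are always parallel. \hfill $\Box$

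\subsection{Quadrangles}\label{quadr}
The lines added in this subsection will prevent the sides from bending when the curve is smoothed.

Let $O=F_1\cap F_2$. Draw a generic line $F_3$ through $O$. Consider in turn all sides $\ell$ other than $F_1$ and $F_2$. For some $i\in\{1,2\}$ the side $\ell$ is not in the polygon of $F_i$, so $\ell\cap F_i$ is a node. The point $\ell\cap F_3$ is a node too. Join these two points by new lines $\ell'$ and $\ell''$ to a generic point of $F_{3-i}$ inside the circle.

When this last point varies, $\ell'$ and $\ell''$ turn about the two nodes. So we can assume that they contain no other previous singular points and are not parallel to previous lines. Both of them cross the circle.

The triangle $\ell\ell'\ell''$ has one vertex on each of the lines $F_1,F_2,F_3$. Its vertices and $O$ are four triple points, and the six lines $\ell,\ell',\ell'',F_1,F_2,F_3$ join them in pairs. We call this figure the {\em quadrangle of} $\ell$.

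Let $g$ be the product of $Q$ and the equations of all the lines constructed. It is admissible. Its triple points are the vertices of polygons, the centers of gates, and the vertices of quadrangles.

When the polygons move with $t$, displace $F_3$ so that it still contains $F_1\cap F_2$. Carry each triangle along by the translation that follows $O$, and then by the homothety centered at the new position of $O$ that puts its side $\ell$ in the required position. All lines keep their directions, and all vertices of quadrangles remain triple points. This defines $g_t$ and proves statement 1 of Proposition \ref{curve}.

\section{Infinitesimal deformations of the curve}\label{infin}

\subsection{Proof of statement 2 of Proposition \ref{curve}}
Let $p$ be a singular point. Divide $g$ by the equations of all its irreducible components through $p$. If $p$ lies on the circle, then the one or two lines through $p$ meet the circle again; in this case multiply the quotient by a linear function vanishing at these one or two points, but not at $p$. Denote the result by $e_p$.

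We have $e_p(p)\ne0$. The polynomial $e_p$ vanishes at all other nodes, and vanishes to second order at all other triple points. Its degree is $d-2$ for a node and $d-3$ for a triple point. Using the polynomials $e_p$ for nodes, and their products with linear functions for triple points, we can therefore prescribe all $db_p$ and the values at all nodes by an element of $L$.

It remains to adjust $da_p$ at the triple points. Order the lines as follows: first the chords of gates, then the other sides, then $F_3$, and then the lines $\ell',\ell''$. Assign each triple point to the last line through it. Every line receives at most two points.

Let $\ell$ be any of our lines and $\varphi\in P_1$. The polynomial $\varphi g/\ell\in P_d$ vanishes at all nodes and is annihilated by all $db_p$. At a triple point $p$, the value of $da_p$ on it is zero if $p\notin\ell$. If $p\in\ell$, this value is a non-zero multiple of $\varphi(p)$ by Lemma \ref{defect}. Passing through the lines in their order, we can thus give $da_p$ any values at the points assigned to the current line, without changing the values fixed before. \hfill $\Box$

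\subsection{The relation given by a quadrangle}
For $h\in H$ and a line $\ell$ of our curve, denote by $h_\ell$ the restriction to $\ell$ of the fraction $h/(g/\ell)$. Its denominator has degree exactly $d-1$ on $\ell$, with simple zeros at the nodes and double zeros at the triple points. Hence $h_\ell$ is bounded at infinity. Its poles are simple, and they are exactly the nodes on $\ell$ at which $h\ne0$.

If $h$ vanishes at all nodes, then all $h_\ell$ are constants. The difference $h-\sum h_\ell\,g/\ell$ then vanishes on all lines, and therefore
\begin{equation}\label{split}
h=h_Q\,g/Q+\sum_\ell h_\ell\,g/\ell,\qquad h_Q\in P_1 .
\end{equation}

\begin{lemma}\label{stress}
Let $A_1,\dots,A_4$ be the vertices of one of the quadrangles, and $h\in H$.

1. If $h$ vanishes at all nodes, and $da_{A_i}(h)=0$ for three of the vertices, then this is also true for the fourth.

2. Let $p$ be a node lying on exactly one of the six lines of the quadrangle. If $h$ vanishes at all other nodes, and $da_{A_i}(h)=0$ for all $i$, then $h(p)=0$.
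\end{lemma}

\noindent
{\it Proof.} Write points of the plane as vectors $(x,y,1)$. No three of the $A_i$ are collinear, so there is a relation $\sum n_iA_i=0$ with all $n_i\ne0$. Take the equations of the six lines in the form
$$\ell_{ij}(z)=n_in_j\det(A_i,A_j,z).$$
Then $\ell_{ji}=-\ell_{ij}$ and $\sum_{j\ne i}\ell_{ij}=0$. Put $h_{ij}=h_{\ell_{ij}}$, so that $h_{ji}=-h_{ij}$, and consider the numbers
$$\Lambda_i=\sum_{j\ne i}h_{ij}(A_i).$$

The number $\Lambda_i$ depends only on the quadratic part of $h$ at $A_i$. For $h=\partial_vg$ it equals $\sum_j\partial_v\ell_{ij}=0$, and for $h=g/\ell_{ij}$ it equals $1$. So $\Lambda_i$ is a non-zero constant multiple of $da_{A_i}(h)$. On the other hand,
$$\Lambda_1+\Lambda_2+\Lambda_3+\Lambda_4=\sum_{i<j}\bigl(h_{ij}(A_i)-h_{ij}(A_j)\bigr).$$
In case 1 all $h_{ij}$ are constant, and the right side is zero. In case 2 five of them are constant and the left side is zero, so the sixth takes equal values at two distinct points. If $h(p)\ne0$, then this sixth function has exactly one pole, which is simple. Such a function is injective, a contradiction. \hfill $\Box$

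\subsection{Proof of statements 3 and 4 of Proposition \ref{curve}}

\begin{lemma}\label{redund}
Let $p$ be an unmarked singular point and $h\in H$. If $da_{p'}(h)=0$ for all unmarked singular points $p'\ne p$, then $da_p(h)=0$.
\end{lemma}

\noindent
{\it Proof.} Let first $p$ be a node. Any two of the lines $F_i$, and any two sides of one triangle from \S\ref{quadr}, meet at a triple point. Every line other than the $F_i$ belongs to exactly one triangle, and there is more than one triangle. If $p$ lies on none of the $F_i$, take the quadrangle whose triangle contains a line through $p$. If $p\in F_i$, take a quadrangle whose triangle does not contain the second curve through $p$. In both cases exactly one line of the quadrangle contains $p$, and statement 2 of Lemma \ref{stress} applies.

Now let $p$ be a triple point. Then $h$ has the form (\ref{split}). For the three trivial deformations $h_Q$ is equal to $2x$, $2y$ and $-2$. Subtracting a combination of them, we can assume that $h_Q=0$. So $h$ is the velocity of a parallel displacement of the lines, with the circle fixed. By Lemma \ref{defect}, the condition $da_{p'}(h)=0$ means that the defect at $p'$ has zero derivative. We then say that $p'$ is {\em preserved}.

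Mark the vertices of the polygon of a variable $u$ alternately by $+$ and $-$, according to their motion through $u$ or $-u$. Our displacement gives opposite angular velocities to the two ends of each side. Call the velocity of its $+$ end the {\em speed} of the side. A vertex is preserved if and only if its two sides have equal speeds. In a closed polygon any one of these equalities follows from the others. This settles the case when $p$ is a vertex of a polygon.

In the remaining cases all sides of the polygon of $u$ have a common speed $\dot u$. The center of a gate labeled by $\pm u,\pm v,w$ is preserved if and only if
\begin{equation}\label{lin}
\dot w=\pm\dot u\pm\dot v .
\end{equation}
The condition for its twin is the same. This settles the case when $p$ is an unmarked center. If $p$ is a vertex of a quadrangle, apply statement 1 of Lemma \ref{stress}. \hfill $\Box$
\medskip

By this lemma, every unmarked $p$ enters with a non-zero coefficient into some linear relation between the functionals $da_{p'}|_H$ with unmarked $p'$. A generic combination of these relations proves statement 4.

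Let $h\in H_0$ and $h_Q=0$. By (\ref{lin}), the speeds of the polygons of $t_1,\dots,t_m$ determine the speeds of all polygons. These in turn determine the displacements of $F_3$ and of all $\ell',\ell''$. Hence $\dim H_0\le m+3$. The derivatives $\partial g_t/\partial t_i$ lie in $H_0$, have $h_Q=0$, and give independent values of these $m$ speeds. This proves statement 3. \hfill $\Box$

\section{Realization of homotopy types}\label{proofs}

Put $K=K_1\sqcup\dots\sqcup K_r$. Take $q_j$, $c_j$ and $\Omega$ from Lemma \ref{quad}, and then $g$ and $g_t$ from Proposition \ref{curve}. Let $f_0$ be the leading form of $g$. We use the notation of \S\ref{dil}, and identify a pair $(\sigma,\eta)\in S\times E$ with the polynomial $f_0+\sigma+\eta$.

Applying translations and dilations that depend analytically on $t$, we can assume that all $g_t$ lie in $f_0+S$. The circle may now move, but statements 1--4 of Proposition \ref{curve} remain true. By Lemma \ref{defect}, the functions $a_p,b_p$ vanish on $g_t$ for unmarked $p$, and
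\begin{equation}\label{jet}
(a_{p_j},b_{p_j})(g_t)=(\kappa_jq_j(t),\,0)+O(|t|^3),\qquad\kappa_j\ne0 .
\end{equation}

Let $\epsilon_p$ be the sign of $r_p$ for unmarked $p$, and the sign of $\kappa_j$ for $p=p_j$. Let $\mathcal Y$ be the set of all $F\in S\times E$ close to $g$ such that
$$(a_p,b_p)(F)\in C^{\epsilon_p}\quad\mbox{for all singular points }p .$$
For $F$ close to $g$, the singular points of the curve $F=0$ in the disc $|z|\le R$ can only be close to those of $g$. So, in a neighborhood of $g$, the set $\mathcal Y$ is an open and closed subset of the complement of $\Sigma'$.

\begin{proposition}\label{cell}
There are an open ball $D\subset E$ centered at a form of degree $d$, and a set $\mathcal X\subset\mathcal Y\cap(S\times D)$, such that

1. $\mathcal X$ is open and closed in $(S\times D)\setminus\Sigma'$;

2. $\mathcal X$ is fiber homotopy equivalent over $D$ to $\Omega\times D$.

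\noindent
The ball $D$ can be taken arbitrarily close to $0$, and $\mathcal X$ arbitrarily close to $g$.
\end{proposition}

\subsection{Proof of Proposition \ref{cell}}
{\it Coordinates.} The tangent space $T$ of $f_0+S$ at $g$ is a complement in $L$ of the trivial deformations, and these lie in $H_0$. So we can write
$$T=T_0\oplus W\oplus V,\qquad T_0=T\cap H_0,\qquad T_0\oplus W=T\cap H .$$
By statement 3 of Proposition \ref{curve}, the map $t\mapsto g_t$ is an immersion at $0$ with tangent space $T_0$. Choose an analytic chart $\chi(t,w,v)$ on $f_0+S$ such that $\chi(t,0,0)=g_t$ and the derivative of $\chi$ in $(w,v)$ at the origin is the inclusion of $W\oplus V$. By statement 2, the map $db=(db_p)$ is an isomorphism of $V$ onto the product of copies of $\R^3$ indexed by the triple points.

The convex polyhedron
$$\Pi=\{w\in W:\ 1+\epsilon_p\,da_p(w)>0\mbox{ for all unmarked }p\}$$
contains $0$. It is also bounded. Indeed, otherwise there is $w\ne0$ with all $\epsilon_p\,da_p(w)\ge0$. Statement 4 says that $\sum|r_p|\,\epsilon_p\,da_p(w)=0$, so all these numbers vanish and $w\in W\cap H_0=0$. Hence the inequalities defining $\Omega\times\Pi$ form a regular system on $\R^m\times W$.
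\medskip

\noindent
{\it Rescaling.} For $\omega=(w,v,\eta)\in W\oplus V\oplus E$ and $F=\chi(t,w,v)+\eta$, Taylor's formula gives
\begin{equation}\label{taylor}
(a_p,b_p)(F)=(a_p,b_p)(g_t)+(da_p,db_p)(\omega)+O(|t||\omega|+|\omega|^2).
\end{equation}
All $da_p$ and $db_p$, including the marked ones, vanish on $T_0$ and on the trivial deformations. By statement 2 we can therefore find $\omega_1,\omega_2\in W\oplus V\oplus E$, whose $E$-components $\eta_1,\eta_2$ are forms of degree $d$, such that $db(\omega_1)=db(\omega_2)=0$ and
\begin{align*}
da_p(\omega_1)&=0, & da_p(\omega_2)&=\epsilon_p\quad\mbox{for unmarked }p,\\
da_{p_j}(\omega_1)&=\kappa_jc_j, & da_{p_j}(\omega_2)&=0 .
\end{align*}

For a small number $\theta>0$ substitute
$$t=\theta^2\tau,\qquad \omega=\theta^4\omega_1+\theta^5\omega_2+\theta^5(\hat w,\hat v,\hat\eta).$$
Here $(\tau,\hat w)$ runs over a fixed closed ball $B$ containing the closure of $\Omega\times\Pi$ in its interior, $\hat v$ runs over the closed unit ball $B'\subset V$, and $|\hat\eta|<\theta$. The last condition says that $\eta$ lies in the ball
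$$D=\{\eta\in E:\ |\eta-\theta^4\eta_1-\theta^5\eta_2|<\theta^6\}.$$
Let $\mathcal X$ be the part of $\mathcal Y$ lying in $B\times B'\times D$.

The remainders in (\ref{jet}) and (\ref{taylor}) become $O(\theta^6)$. Therefore
\begin{align}
\theta^{-5}\epsilon_p\,a_p&=1+\epsilon_p\,da_p(\hat w+\hat v)+O(\theta)\quad\mbox{for unmarked }p,\label{e1}\\
\theta^{-4}\kappa_j^{-1}a_{p_j}&=q_j(\tau)+c_j+O(\theta),\label{e2}\\
\theta^{-5}b_p&=db_p(\hat v)+O(\theta)\quad\mbox{for all triple points }p.\label{e3}
\end{align}
The left sides extend analytically to $\theta=0$. So these estimates are uniform on our domain, and also hold for the first derivatives in $(\tau,\hat w,\hat v)$.
\medskip

\noindent
{\it Elimination of $\hat v$.} Let $\Delta^*$ be the product of copies of $\Delta$ indexed by the triple points. By Lemma \ref{horn}, a point belongs to $\mathcal X$ if and only if all $\epsilon_pa_p$ are positive and
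\begin{equation}\label{eqs}
\theta^{-5}\bigl(b_p-\beta(a_p,\gamma_p)\bigr)=0\quad\mbox{for all triple points }p,
\end{equation}
with some $\gamma=(\gamma_p)\in\Delta^*$. This $\gamma$ is unique and depends continuously on the point of $\mathcal X$.

Since $a_p=O(\theta^4)$ and $\Delta$ is bounded, we have $\theta^{-5}\beta(a_p,\gamma_p)=O(\theta^3)$, again with first derivatives. By (\ref{e3}), the system (\ref{eqs}) is thus a $C^1$-perturbation of size $O(\theta)$ of the invertible linear system $db(\hat v)=0$. By the contraction principle, for small $\theta$ and any $(\tau,\hat w,\gamma,\eta)\in B\times\Delta^*\times D$ it has exactly one solution $\hat v\in B'$. This solution is continuous in all arguments, and is $O(\theta)$ together with its derivatives in $(\tau,\hat w)$.

Substitute this solution into the left sides of (\ref{e1}) and (\ref{e2}). We get a family of systems $\psi^{\gamma,\eta}$ on $B$, and $\mathcal X$ is homeomorphic over $D$ to
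$$\{(\tau,\hat w,\gamma,\eta)\in B\times\Delta^*\times D:\ \psi^{\gamma,\eta}(\tau,\hat w)>0\}.$$
As $\theta\to0$, these systems converge uniformly in the $C^1$-norm to the regular system defining $\Omega\times\Pi$. Fix $\theta$ so small that Lemma \ref{stab} applies. Then $\mathcal X$ is fiber homotopy equivalent over $D$ to $\Omega\times\Pi\times\Delta^*\times D$. Since $\Pi$ and $\Delta^*$ are contractible, statement 2 follows.

By the same lemma and the estimate $\hat v=O(\theta)$, the projection of $\mathcal X$ to $B\times B'$ lies in a compact subset of the interior of $B\times B'$. Since $\mathcal Y$ is open and closed in the complement of $\Sigma'$ near $g$, this proves statement 1. \hfill $\Box$

\subsection{Proofs of Theorems \ref{main}--\ref{aff}}
Let $\mathcal O$ be the set of all forms of degree $d$ in $f_0+D$. It is open and non-empty. Its elements are close to $f_0$, so they have no multiple factors.
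\medskip

\noindent
{\it Proof of Theorem \ref{main}.} Let $f_d\in\mathcal O$. In statement 1 of Lemma \ref{blow} we can assume that $\eta(Z)\subset D$. By Proposition \ref{cell}, the pullback of $\mathcal X$ to $Z$ is a union of components of the space described in that lemma. It is homotopy equivalent to $\Omega\times Z$, hence to $K\sqcup K$. Take the components corresponding to one copy of $K$. \hfill $\Box$
\medskip

\noindent
{\it Proof of Theorem \ref{virt}.} The topological type of a perturbation is that of its set of lower values, with fixed behavior at the boundary. Its virtual morsifications record the intersection indices of its vanishing cycles with each other and with the real part, the Morse indices, and the number of negative critical values. The virtual component does not change along generic paths that avoid the discriminant, see \cite{Vpar}.

Dilations preserve all these data. So for a perturbation (\ref{resc}) they can be read from the polynomial $f_0+\sigma+\eta$ in a complex ball of a fixed large radius. This ball contains all $\mu$ relevant critical points, and the rest of the Milnor fiber is a collar. It is therefore enough to join any two points of $\mathcal X$ by a path that stays close to $g$ and avoids $\Sigma'$.

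By statement 2 of Proposition \ref{curve}, the functions $a_p,b_p$ together define a submersion of $S\times E$ at $g$. The sets $C^\pm\cap\{|a|<\varepsilon\}$ are connected. Hence $g$ has arbitrarily small neighborhoods whose intersections with $\mathcal Y$ are connected. Fix one of them and take $\theta$ so small that it contains $\mathcal X$. The required path can then be drawn in $\mathcal Y$. \hfill $\Box$
\medskip

\noindent
{\it Proof of Theorem \ref{aff}.} Apply statement 2 of Lemma \ref{blow} to the fiber of $\mathcal X$ over $f_d-f_0$. This proves the theorem for curves without real singular points. A complex singular point of a curve from this fiber would be close to a singular point of $g$, which is impossible by \S\ref{models}. So the same sets are also components of the space of curves that are non-singular in $\C^2$. \hfill $\Box$

\begin{remark}\rm
The relation in statement 4 of Proposition \ref{curve} holds only when the leading form is fixed; by statement 2 it fails on $P_d$. For this reason our argument does not determine the homotopy types of rigid isotopy classes of projective curves.
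\end{remark}

\begin{problem}\rm
Is every finite connected complex homotopy equivalent to the quotient by $PGL_3(\R)$ of a rigid isotopy class of non-singular real projective plane curves?
\end{problem}

\end{document}
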